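\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\EE}{{\bf E}}
\newcommand{\II}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\us}{\underline{s}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A Short Proof of the Dimension-free Rates in Anisotropic Functional Deconvolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benhaddou, Pensky and Picard obtained minimax lower bounds, and upper bounds matching them up to logarithms, for recovering an $(r+1)$-dimensional function of mixed Besov smoothness from a noisy convolution. We give a short, self-contained proof of both bounds, with the same estimator, the same range of Besov balls and the same powers of the logarithm. The upper bound comes from one application of H\"older's inequality with a free exponent. The set of resolution levels is not partitioned, and all dimensions and all three regimes of the rate are treated together. The lower bound uses a single hypercube.

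The proof covers the original threshold constant for all $r\le 19$. For every $r\ge20$ we show that the upper bound is false with that constant, and we prove two corrected versions, each valid for all $r$.

\vspace{2mm}
{\bf AMS (2000) Subject Classification}: Primary: 62G05, Secondary: 62G08, 62G20
\end{abstract}

\section{Introduction.}

Let $f$ be an unknown real periodic function on $[0,1]^{r+1}$, $r\ge1$, observed through
\begin{equation}\label{model}
y(\bu,t)=Kf(\bu,t)+\eps z(\bu,t),\qquad
Kf(\bu,t)=\int_0^1 g(\bu,t-x)f(\bu,x)\,dx ,
\end{equation}
where $\bu\in[0,1]^r$ and $t\in[0,1]$. The real periodic kernel $g$ is known, the noise level $\eps$ tends to zero, and $z$ is Gaussian white noise. Thus $\langle z,U\rangle\sim N(0,\|U\|^2)$ for every real $U\in L^2([0,1]^{r+1})$.

Functional deconvolution goes back to Pensky and Sapatinas (2009), where $f$ depends on $t$ only. Model \eqref{model} was studied, with seismic inversion in mind, by Benhaddou, Pensky and Picard (2013), referred to below as BPP. Their main result is that hard thresholding in a hyperbolic wavelet basis is adaptive and nearly minimax over Besov balls of mixed smoothness, with a power of $\eps$ that does not depend on $r$. It consists of Theorems 1 and 2 ($r=1$) and Theorems 4 and 5 (general $r$), in the numbering of the arXiv version. For hyperbolic thresholding without convolution, see Neumann and von Sachs (1997), Neumann (2000) and Autin, Claeskens and Freyermuth (2014). A related deconvolution model is treated by Wishart (2019).

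The lower bound of BPP rests on two packing constructions and two linear programs. Their upper bound divides the resolution levels into three regions and estimates one of these separately in three ranges of the parameters. Both arguments are then repeated for general $r$. The extensions by Benhaddou (2017) and Benhaddou and Liu (2018) refer back to this scheme. Another standard route goes through maxiset theorems and embeddings into weak Besov spaces, with different embeddings for the dense and sparse regimes (see, e.g., Kerkyacharian and Picard (2000), Cohen, DeVore, Kerkyacharian and Picard (2001), Johnstone, Kerkyacharian, Picard and Raimondo (2004) and Wishart (2013)).

This paper does three things.
\begin{itemize}
\item[i)] It writes the rate in terms of one critical exponent $\tau$, a maximum of finitely many ratios. A maximizing ratio specifies a hypercube, and the argument of Assouad (1983) gives the lower bound.

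\item[ii)] It bounds the risk of each block of coefficients by H\"older's inequality with a free exponent $\theta$. The bound is a product over the coordinate directions, so it can be summed one direction at a time. Taking $\theta=\tau$ already gives the theorem with at most one extra logarithm. Taking the better of $\theta=\tau\pm\delta$ removes that logarithm. The last step is the summation trick of Bourgain (1985).

\item[iii)] It determines how the threshold constant must depend on $r$. BPP state their upper bound with a constant that is independent of $r$, and for $r\ge20$ this statement is false. It becomes true if the squared constant grows linearly in $r$, or if the estimator is truncated to a hyperbolic cross.
\end{itemize}

Section~\ref{sec:est} describes the estimator. Sections~\ref{sec:lower} and~\ref{sec:upper} state the lower and upper bounds, and Section~\ref{sec:const} deals with the threshold constant. Section~\ref{sec:disc} discusses the method, and Section~\ref{sec:proofs} gives all proofs. No result of BPP is used. Their sampling model and simulations are not revisited.

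\section{Estimation Algorithm.}\label{sec:est}

Write $e_m(t)=e^{2\pi \mathrm{i} mt}$, $g_m(\bu)=\int_0^1g(\bu,t)\overline{e_m(t)}\,dt$ and $[m]=\max\{1,|m|\}$. Throughout, we assume that for some positive $\nu$, $C_1$ and $C_2$,
\begin{equation}\label{kernel}
C_1[m]^{-2\nu}\le|g_m(\bu)|^2\le C_2[m]^{-2\nu},\qquad m\in\mathbb Z,\ \bu\in[0,1]^r .
\end{equation}
This is the assumption of BPP, with the usual reading at $m=0$. We number the directions so that $0$ stands for $t$ and $i\ge1$ for $u_i$, and we put
$$
\nu_0=\nu,\qquad \nu_1=\dots=\nu_r=0,\qquad L=\ln(1/\eps).
$$

Let $\psi_{j,k}$, $j\ge m_0-1$, be the periodized Meyer basis, and let $\eta_{j,k}$, $j\ge m_0'-1$, be a periodized Daubechies basis, where $m_0,m_0'\ge0$. In each basis the lowest level holds the scaling functions, so level $j$ contains between $2^j$ and $2^{j+1}$ functions. The Fourier coefficients $\psi_{j,k,m}$ of $\psi_{j,k}$ vanish for $|m|>2^{j+2}/3$ and, if $j\ge m_0$, also for $|m|<2^j/3$. (BPP list these frequencies with the factor $2\pi$ that belongs to angular frequencies.) Hence
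\begin{equation}\label{band}
\psi_{j,k,m}\neq0\quad\Longrightarrow\quad [m]\le2^{j+1},\ \text{ and also }\ [m]\ge2^{j-2}\ \text{ if } j\ge m_0 .
\end{equation}

For $\bj=(j_0,\dots,j_r)$ and $\bk=(k_0,\dots,k_r)$, define
$$
\Psi_{\bj\bk}(\bu,t)=\psi_{j_0,k_0}(t)\prod_{i=1}^r\eta_{j_i,k_i}(u_i),\qquad
U_{\bj\bk}(\bu,t)=\sum_m\frac{\psi_{j_0,k_0,m}\,e_m(t)}{\overline{g_m(\bu)}}\ \prod_{i=1}^r\eta_{j_i,k_i}(u_i).
$$
The $\Psi_{\bj\bk}$ form an orthonormal basis. Those with a given $\bj$ make up a \emph{block}, whose size $n_\bj$ satisfies
$$
2^{j_0+\dots+j_r}\le n_\bj\le2^{r+1}\,2^{j_0+\dots+j_r}.
$$
The real functions $U_{\bj\bk}$ play the role of the vaguelettes of Donoho (1995). Put $\beta_{\bj\bk}=\langle f,\Psi_{\bj\bk}\rangle$ and $\widetilde\beta_{\bj\bk}=\langle y,U_{\bj\bk}\rangle$.

\begin{lemma}\label{lem:norms}
The variable $\widetilde\beta_{\bj\bk}$ is normal with mean $\beta_{\bj\bk}$ and variance $\eps^2\|U_{\bj\bk}\|^2$, and
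$\|U_{\bj\bk}\|^2\le C_1^{-1}4^{\nu(j_0+1)}$. If $j_0\ge m_0$, then also
$$
\|K\Psi_{\bj\bk}\|^2\le C_2\,4^{-\nu(j_0-2)},\qquad \|U_{\bj\bk}\|^2\ge C_2^{-1}4^{\nu(j_0-2)} .
$$
\end{lemma}

The estimator of BPP is
\begin{equation}\label{est}
\widehat f=\sum_{\bj\in\cJ}\sum_\bk\widetilde\beta_{\bj\bk}\,\II\big(|\widetilde\beta_{\bj\bk}|>\lambda_\bj\big)\Psi_{\bj\bk},
\qquad \lambda_\bj=\lambda2^{\nu j_0},\qquad \lambda=C_\beta\,\eps\sqrt L ,
\end{equation}
where the retained levels form the box
\begin{equation}\label{box}
\cJ=\{\bj:\ j_i<J_i,\ i=0,\dots,r\},\qquad 2^{(2\nu_i+1)J_i}\asymp\eps^{-2}.
\end{equation}
Any integers $J_i$ of this order are allowed, so rounding does not matter.

The letters $C$ and $c$ denote positive constants that may change from line to line. They do not depend on $\eps$, on $f$ or on the radius $A$ introduced below. The words ``for small $\eps$'' refer to a range that may depend on $A$.

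\section{Smoothness classes and minimax lower bounds.}\label{sec:lower}

\subsection{Smoothness classes}

Let $\bs=(s_0,\dots,s_r)$. BPP write $s_1$ for our $s_0$ and $s_{2,i}$ for our $s_i$, $i\ge1$. As they do, we assume throughout that
\begin{equation}\label{range}
1\le p,q\le\infty,\qquad A>0,\qquad \min_{0\le i\le r} s_i\ge\max\{1/p,\,1/2\}.
\end{equation}
Put
$$
s_i^*=s_i+\frac12-\frac1p,\qquad s_i'=s_i+\frac12-\frac1{\min\{p,2\}},\qquad \us=\min_{1\le i\le r}s_i .
$$
By \eqref{range}, $s_i^*\ge s_i'\ge1/2$. With $\beta_\bj=(\beta_{\bj\bk})_\bk$, the Besov ball of mixed smoothness is
\begin{equation}\label{ball}
B^{\bs}_{p,q}(A)=\Big\{f\in L^2:\ \Big\|\big(2^{\sum_is_i^*j_i}\,\|\beta_\bj\|_{\ell_p}\big)_{\bj}\Big\|_{\ell_q}\le A\Big\}.
\end{equation}

\subsection{Lower bounds for the risk}

The exponent of the rate is
\begin{equation}\label{D}
D=\min\Big\{\frac{2\us}{2\us+1},\ \frac{2s_0}{2s_0+2\nu+1},\ \frac{2s_0'}{2s_0'+2\nu}\Big\}\in(0,1).
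\end{equation}
We shall use it in the form
\begin{equation}\label{tau}
\tau:=\max_{0\le i\le r,\ \kappa\in\{0,1\}}\ \frac{2\nu_i+\kappa}{s_i^*+\nu_i+\kappa/p}\ =\ 2(1-D).
\end{equation}
To check this identity, note that one minus half the ratio equals $2s_i/(2s_i+2\nu_i+1)$ for $\kappa=1$, and $s_i^*/(s_i^*+\nu_i)$ for $\kappa=0$. The values for $\kappa=1$ give the first two entries of \eqref{D}. The value for $\kappa=0$ is $1$ if $i\ge1$, and it is the third entry if $i=0$ and $p\le2$. If $i=0$ and $p>2$, both this value and the third entry exceed the second entry, so neither affects the minimum.

\begin{theorem}\label{th:lower}
Under \eqref{kernel} and \eqref{range}, for small $\eps$,
$$
\inf_{\tilde f}\ \sup_{f\in B^{\bs}_{p,q}(A)}\EE\|\tilde f-f\|^2\ \ge\ c\,A^2\Big(\frac{\eps^2}{A^2}\Big)^{D},
$$
where the infimum is over all estimators based on \eqref{model}.
\end{theorem}

This is Theorem 4 of BPP, and their Theorem 1 when $r=1$.

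\section{Minimax upper bounds.}\label{sec:upper}

We need one probabilistic lemma and two deterministic ones. The first is a form of the oracle inequality of Donoho and Johnstone (1994).

\begin{lemma}\label{lem:one}
Let $\xi$ be centered normal with variance at most $v^2$. Let $b\in\mathbb R$, $\mu>0$ and $\widehat b=(b+\xi)\II(|b+\xi|>\mu)$. For each $\alpha\in(0,1)$ there is a constant $C_\alpha$, depending only on $\alpha$, such that
$$
\EE(\widehat b-b)^2\le C_\alpha\Big[\min\{b^2,\mu^2\}+v^2\exp\Big(-\frac{\alpha^3\mu^2}{2v^2}\Big)\Big].
$$
\end{lemma}

For $0<\theta\le2$, define
\begin{align}
a_i(\theta)&=\theta s_i^*-(1-\theta/p)_+-(2-\theta)\nu_i\notag\\
&=\min_{\kappa\in\{0,1\}}\big\{\theta(s_i^*+\nu_i+\kappa/p)-(2\nu_i+\kappa)\big\}.\label{a}
\end{align}
Each $a_i$ is affine with positive slope on either side of $\theta=p$, and $a_i(2)=2s_i'$. Comparing \eqref{a} with \eqref{tau}, we see that
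\begin{equation}\label{I}
a_i(\tau)\ge0\ \text{ for all } i,\qquad I:=\{i:\ a_i(\tau)=0\}\neq\emptyset .
\end{equation}

\begin{lemma}\label{lem:block}
For $f\in B^{\bs}_{p,q}(A)$, every $\bj$ and every $\theta\in(0,2]$,
$$
\lambda_\bj^{2-\theta}\sum_\bk|\beta_{\bj\bk}|^\theta\le2^{r+1}F_\bj(\theta),\qquad
F_\bj(\theta):=A^\theta\lambda^{2-\theta}\prod_{i=0}^r2^{-a_i(\theta)j_i}.
$$
\end{lemma}

The power of the logarithm in BPP is
\begin{align}
D_1={}&\II\big(s_0=(2\nu+1)\us\big)+\II\big(s_0=(2\nu+1)(1/p-1/2)\big)\notag\\
&+\#\{i\ge1:\ s_i=\us\}-1.\label{D1}
\end{align}

\begin{lemma}\label{lem:sum}
Let $D_1^*=|I|-1+\II(\tau=p)$. Then $D_1^*\le D_1$ and, for $f\in B^{\bs}_{p,q}(A)$ and small $\eps$,
$$
\sum_{\bj\in\cJ}\sum_\bk\min\{\beta_{\bj\bk}^2,\lambda_\bj^2\}\le C\,A^\tau\lambda^{2-\tau}L^{D_1^*}.
$$
\end{lemma}

\begin{theorem}\label{th:upper}
Assume \eqref{kernel} and \eqref{range}, and let $\widehat f$ be given by \eqref{est} and \eqref{box} with
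\begin{equation}\label{Cbeta}
C_\beta^2\ge4(r+1)\,4^\nu/C_1 .
\end{equation}
Then, for small $\eps$,
\begin{equation}\label{upper}
\sup_{f\in B^{\bs}_{p,q}(A)}\EE\|\widehat f-f\|^2\le C\,A^2\Big(\frac{\eps^2\ln(1/\eps)}{A^2}\Big)^{D}\,[\ln(1/\eps)]^{D_1}.
\end{equation}
The bound also holds with $D_1^*$ in place of $D_1$.
\end{theorem}

\begin{remark}{\rm
The estimator does not involve $\bs$, $p$, $q$ or $A$, so it is adaptive. BPP assume
\begin{equation}\label{CBPP}
C_\beta^2\ge80\,(2\pi/3)^{2\nu}/C_1 .
\end{equation}
Since $2\pi/3>2$, this implies \eqref{Cbeta} whenever $r\le19$. Theorem~\ref{th:upper} therefore contains their Theorem 2, and their Theorem 5 for $r\le19$. For $r=1$ it lowers the factor $80$ to $8$.}
\end{remark}

\section{The threshold constant in high dimension.}\label{sec:const}

The box \eqref{box} holds of the order of $\eps^{-2r}2^{J_0}$ coefficients. When $r$ is large, too many of them pass a threshold with a fixed constant by chance. The next theorem quantifies this and gives a second remedy.

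\begin{theorem}\label{th:const}
Assume \eqref{kernel} and \eqref{range}.
\begin{itemize}
\item[(a)] Let $\widehat f$ be given by \eqref{est} and \eqref{box} with any $C_\beta>0$, and let $f=0$. Then, for small $\eps$,
$$
\EE\|\widehat f-f\|^2\ge c\,\eps^{\,16^\nu C_2C_\beta^2/2-2r}.
$$
\item[(b)] In \eqref{est}, replace $\cJ$ by $\cJ'=\{\bj:\ j_0<J_0,\ j_1+\dots+j_r<J_1\}$. Then \eqref{upper} holds for every $r$ as soon as $C_\beta^2\ge8\cdot4^\nu/C_1$, and in particular under \eqref{CBPP}.
\end{itemize}
\end{theorem}

\begin{remark}{\rm
By part (a), the bound \eqref{upper} for the box requires $C_\beta^2\ge4(r+D)16^{-\nu}/C_2$. The linear growth in \eqref{Cbeta} is thus necessary.

For an explicit counterexample, take $g_m(\bu)=[m]^{-\nu}$, $C_1=C_2=1$, $\nu=10^{-3}$, and equality in \eqref{CBPP}. Then $16^\nu C_2C_\beta^2/2=40(8\pi/3)^{2\nu}<40.2$. For $r\ge20$ the risk at $f=0$ is therefore at least $c\,\eps^{0.2}$, and for $r\ge21$ it tends to infinity. However, \eqref{range} gives $2D\ge1/(\nu+1)$, so the right side of \eqref{upper} is $O(\eps^{0.99})$. Hence Theorem 5 of BPP, as stated, holds for all admissible kernels if and only if $r\le19$.}
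\end{remark}

\section{Discussion.}\label{sec:disc}

\begin{itemize}
\item[i)] The inequality $\min\{b^2,\mu^2\}\le\mu^{2-\theta}|b|^\theta$ is classical. It underlies the weak-space approach cited in the introduction, and BPP use it with the fixed exponent $\min\{p,2\}$. With a fixed exponent it is efficient on only part of the levels, which is why the levels are partitioned there. With $\theta$ at or near $\tau$ it is efficient on all of them. The ingredients of our proof are known, and the simplification comes from this choice. The three regimes of the rate are just the possible maximizers in \eqref{tau}, and they never have to be separated.

\item[ii)] The logarithms have a direct meaning. Each direction in $I$ contributes a sum of about $L$ equal terms. Moving $\theta$ makes one of these sums geometric, unless $\tau$ lies at the corner $\theta=p$ of the functions $a_i$. This gives $D_1^*=|I|-1+\II(\tau=p)$.

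\item[iii)] Avoiding the partition also avoids a loss. For $r=1$ and $s_0>(2\nu+1)\us$, the quantity called $\Delta_2$ in BPP is a sum over a region of levels that contains of the order of $L$ terms of maximal size. It is therefore larger by a factor of order $L$ than the bound given for it there. Lemma~\ref{lem:sum} shows that the power $D_1$ announced by BPP is nevertheless valid.
\end{itemize}

\section{Proofs.}\label{sec:proofs}

\subsection{Proof of the lower bounds for the risk.}

{\bf Proof of Theorem \ref{th:lower}.}
Let $(i,\kappa)$ attain the maximum in \eqref{tau}, and put $\rho=s_i^*+\nu_i+\kappa/p$. Consider the block with $j_i=j$ and all other levels equal to $m_*=\max\{m_0,m_0'\}$, where $j\ge m_*$ will be chosen below. Select $n=2^{\kappa j}$ functions $\phi_1,\dots,\phi_n$ from this block. By Lemma~\ref{lem:norms}, $\|K\phi_k\|\le C2^{-\nu_ij}$. Hence $h=c\,\eps2^{\nu_ij}$, with $c$ small enough, satisfies $h\|K\phi_k\|\le\eps$ for all $k$.

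For $\omega\in\{-1,1\}^n$, let $f_\omega=h\sum_k\omega_k\phi_k$. The norm of $f_\omega$ in \eqref{ball} equals
$$
h\,n^{1/p}\,2^{\sum_ls_l^*j_l}=c'\eps2^{\rho j}
$$
for a constant $c'>0$. Let $j$ be the largest integer for which $c'\eps2^{\rho j}\le A$. For small $\eps$ we have $j\ge m_*$, every $f_\omega$ lies in $B^{\bs}_{p,q}(A)$, and $2^{\rho j}\asymp A/\eps$.

Given an estimator $\tilde f$, let $\widehat\omega_k\in\{-1,1\}$ be the sign of $\langle\tilde f,\phi_k\rangle$, with ties resolved as $+1$. Bessel's inequality gives
$$
\|\tilde f-f_\omega\|^2\ge h^2\sum_k\II(\widehat\omega_k\ne\omega_k).
$$
If $\omega$ and $\omega'$ differ only in coordinate $k$, then $\|Kf_\omega-Kf_{\omega'}\|\le2\eps$. By the Neyman--Pearson lemma, the two error probabilities of any test between signals at distance $\Delta$ in white noise of level $\eps$ sum to at least $2\Phi(-\Delta/(2\eps))$, where $\Phi$ is the standard normal distribution function. Thus $\Pr_\omega(\widehat\omega_k\ne\omega_k)$, averaged over $\omega$, is at least $\Phi(-1)$. Summing over $k$ and using $2\nu_i+\kappa=\rho\tau$, we get
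$$
\max_\omega\EE_\omega\|\tilde f-f_\omega\|^2\ge\Phi(-1)\,nh^2\asymp\eps^22^{(2\nu_i+\kappa)j}\asymp\eps^2(A/\eps)^\tau=A^2(\eps^2/A^2)^D .
$$
\hfill$\square$

\subsection{Proofs of supplementary lemmas.}

{\bf Proof of Lemma \ref{lem:norms}.}
The operator $K$ multiplies the $m$th Fourier coefficient in $t$ by $g_m(\bu)$. Parseval's identity in $t$ therefore gives $\langle Kf,U_{\bj\bk}\rangle=\beta_{\bj\bk}$, which yields the law of $\widetilde\beta_{\bj\bk}$. It also shows that $\|U_{\bj\bk}\|^2$ and $\|K\Psi_{\bj\bk}\|^2$ are the averages of $|g_m(\bu)|^{-2}$ and $|g_m(\bu)|^{2}$, respectively, under the probability measure $|\psi_{j_0,k_0,m}|^2\prod_i\eta_{j_i,k_i}^2(u_i)\,d\bu$ on pairs $(m,\bu)$. Now apply \eqref{kernel} and \eqref{band}. \hfill$\square$

\medskip\noindent
{\bf Proof of Lemma \ref{lem:one}.}
We always have $|\widehat b-b|\le|\xi|+\mu$. If $|\xi|>\alpha\mu$, this is at most $2|\xi|/\alpha$. If $|\xi|\le\alpha\mu$, it is at most $2\mu$, and if in addition $|b|\le(1-\alpha)\mu$, then $\widehat b=0$. Consequently,
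$$
(\widehat b-b)^2\le\frac{4}{(1-\alpha)^2}\min\{b^2,\mu^2\}+\frac4{\alpha^2}\,\xi^2\,\II(|\xi|>\alpha\mu).
$$
For standard normal $Z$,
$$
\EE\,\xi^2\II(|\xi|>\alpha\mu)\le v^2\,\EE\, Z^2\II(v|Z|>\alpha\mu)\le v^2e^{-\alpha^3\mu^2/(2v^2)}\,\EE\, Z^2e^{\alpha Z^2/2},
$$
and the last expectation equals $(1-\alpha)^{-3/2}$. \hfill$\square$

\medskip\noindent
{\bf Proof of Lemma \ref{lem:block}.}
We have
$$
\sum_\bk|\beta_{\bj\bk}|^\theta\le n_\bj^{(1-\theta/p)_+}\|\beta_\bj\|_{\ell_p}^\theta ,
$$
by H\"older's inequality if $\theta\le p$ and by monotonicity of the $\ell_p$ norms if $\theta\ge p$. Insert $n_\bj\le2^{r+1}2^{\sum_ij_i}$ and $\|\beta_\bj\|_{\ell_p}\le A2^{-\sum_is_i^*j_i}$, and multiply by $\lambda_\bj^{2-\theta}=\lambda^{2-\theta}2^{(2-\theta)\sum_i\nu_ij_i}$. \hfill$\square$

\medskip\noindent
{\bf Proof of Lemma \ref{lem:sum}.}
Let $T_\bj=\sum_\bk\min\{\beta_{\bj\bk}^2,\lambda_\bj^2\}$. Since $\min\{b^2,\mu^2\}\le\mu^{2-\theta}|b|^\theta$, Lemma~\ref{lem:block} gives
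\begin{equation}\label{T}
T_\bj\le2^{r+1}F_\bj(\theta)\qquad\text{for every }\theta\in(0,2].
\end{equation}
By \eqref{I} and \eqref{box}, the sum $\sum_{j_i<J_i}2^{-a_i(\tau)j_i}$ is $O(1)$ for $i\notin I$ and $O(L)$ for $i\in I$. Taking $\theta=\tau$ in \eqref{T}, we obtain
$$
\sum_{\bj\in\cJ}T_\bj\le CA^\tau\lambda^{2-\tau}L^{|I|},
$$
which is the required bound if $\tau=p$.

If $\tau\ne p$, choose $\delta>0$ so that $[\tau-\delta,\tau+\delta]$ lies in $(0,2)$ and does not contain $p$. On this interval each $a_i$ is affine, with a slope $\gamma_i>0$. Therefore
$$
F_\bj(\tau\pm\delta)=F_\bj(\tau)\,x_\bj^{\pm\delta},\qquad x_\bj=(A/\lambda)\,2^{-\sum_i\gamma_ij_i},
$$
and \eqref{T} improves to
$$
T_\bj\le2^{r+1}F_\bj(\tau)\min\{x_\bj,\,1/x_\bj\}^\delta .
$$
Fix $i\in I$ and sum over $j_i$ first. The factor $F_\bj(\tau)$ does not depend on $j_i$, while $x_\bj$ runs through a geometric progression with ratio $2^{-\gamma_i}$. Splitting the progression at $1$ gives
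$$
\sum_{j_i}\min\{x_\bj,\,1/x_\bj\}^\delta\le\frac2{1-2^{-\delta\gamma_i}},
$$
whatever the other levels are. Summing over the remaining directions as before gives $CA^\tau\lambda^{2-\tau}L^{|I|-1}$, as required.

It remains to compare $D_1^*$ with $D_1$. If $I=\{0\}$, then $D_1^*=\II(\tau=p)$. When $\tau=p$, the equation $a_0(p)=0$ reads $s_0=(2\nu+1)(1/p-1/2)$, so $D_1^*\le D_1$. Otherwise $a_i(\tau)=0$ for some $i\ge1$. This forces $\tau<p$, because $a_i(\theta)=\theta s_i^*>0$ for $\theta\ge p$. Then
$$
\frac{a_l(\tau)}{2\nu_l+1}=\tau\Big(\frac{s_l}{2\nu_l+1}+\frac12\Big)-1,\qquad l=0,\dots,r,
$$
so $I$ is the set of indices that minimize $s_l/(2\nu_l+1)$. It follows that $|I|=\II(s_0=(2\nu+1)\us)+\#\{l\ge1:s_l=\us\}$, and again $D_1^*\le D_1$. \hfill$\square$

\subsection{Proof of upper bounds for the risk.}

{\bf Proof of Theorem \ref{th:upper}.}
By Lemma~\ref{lem:norms}, $\widetilde\beta_{\bj\bk}$ has variance at most $v_\bj^2=C_1^{-1}\eps^24^{\nu(j_0+1)}$. Condition \eqref{Cbeta} gives $\lambda_\bj^2/v_\bj^2\ge4(r+1)L$. Parseval's identity and Lemma~\ref{lem:one} with $\alpha^3=(r+D)/(r+1)$ yield
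\begin{equation}\label{risk}
\EE\|\widehat f-f\|^2\le C\sum_{\bj\in\cJ}T_\bj+C\eps^{2(r+D)}\sum_{\bj\in\cJ}n_\bj v_\bj^2+\sum_{\bj\notin\cJ}\sum_\bk\beta_{\bj\bk}^2 .
\end{equation}
By Lemma~\ref{lem:sum} and $2-\tau=2D$, the first term is at most $CA^2(\eps^2L/A^2)^DL^{D_1^*}$.

The second term is at most $C\eps^{2D}$, because
$$
\sum_{\bj\in\cJ}n_\bj v_\bj^2\le C\eps^2\prod_{i=0}^r2^{(2\nu_i+1)J_i}\le C\eps^{-2r}.
$$

For the third term, use Lemma~\ref{lem:block} with $\theta=2$. Every $\bj\notin\cJ$ has $j_i\ge J_i$ for some $i$, so this term is at most
$$
CA^2\sum_{i=0}^r2^{-2s_i'J_i}\le CA^2\sum_{i=0}^r(\eps^2)^{2s_i'/(2\nu_i+1)}\le CA^2\eps^{2D}.
$$
The last step uses $2s_i'\ge1$, which gives $2s_i'/(2\nu_i+1)\ge2s_i'/(2s_i'+2\nu_i)\ge D$.

Finally, $(1+A^2)\eps^{2D}\le A^2(\eps^2L/A^2)^D$ for small $\eps$, and $0\le D_1^*\le D_1$. \hfill$\square$

\subsection{Proofs of the statements in Section \ref{sec:const}.}

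{\bf Proof of Theorem \ref{th:const}.}
(a) Consider the block with $j_i=J_i-1$ for all $i$. By \eqref{box}, $n_\bj\lambda_\bj^2\ge cL\eps^{-2r}$. By Lemma~\ref{lem:norms}, the ratio of $\lambda_\bj^2$ to the variance of $\widetilde\beta_{\bj\bk}$ is at most $w^2=16^\nu C_2C_\beta^2L$. When $f=0$, each coefficient of the block survives thresholding with probability at least $2\Phi(-w)\ge c\,w^{-1}e^{-w^2/2}$ for small $\eps$, and it then adds at least $\lambda_\bj^2$ to the loss. The risk is therefore at least $c\sqrt L\,\eps^{16^\nu C_2C_\beta^2/2-2r}$.

\smallskip
(b) Now $\lambda_\bj^2/v_\bj^2\ge8L$. With $\alpha^3=(3+D)/4$, inequality \eqref{risk} holds with $\cJ'$ in place of $\cJ$ and $\eps^{3+D}$ in place of $\eps^{2(r+D)}$. All levels are at least $-1$, so $\cJ'$ lies in a box of the form \eqref{box}, and the first term is bounded as before.

At most $(\ell+r+1)^{r-1}$ vectors $(j_1,\dots,j_r)$ have sum $\ell$. Hence $\sum_{\bj\in\cJ'}n_\bj v_\bj^2\le C\eps^{-2}L^{r-1}$, and the second term is at most $C\eps^{1+D}L^{r-1}\le C\eps^{2D}$.

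In the third term, the levels with $j_0\ge J_0$ are treated as before. By Lemma~\ref{lem:block} with $\theta=2$ and by $2s_i'\ge1$, the other levels contribute at most
$$
CA^2\sum_{\ell\ge J_1}(\ell+r+1)^{r-1}2^{-\ell}\le CA^2\eps^2L^{r-1}\le CA^2\eps^{2D}.
$$
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{As} Assouad, P. (1983). Deux remarques sur l'estimation. {\it C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 296}, 1021--1024.

\bibitem{ACF} Autin, F., Claeskens, G. and Freyermuth, J.-M. (2014). Hyperbolic wavelet thresholding methods and the curse of dimensionality through the maxiset approach. {\it Appl. Comput. Harmon. Anal.} {\bf 36}, 239--255.

\bibitem{B} Benhaddou, R. (2017). Anisotropic functional Fourier deconvolution with long-memory dependent errors: a minimax study. arXiv:1709.07022.

\bibitem{BL} Benhaddou, R. and Liu, Q. (2018). Anisotropic functional deconvolution with long-memory noise: the case of a multi-parameter fractional Wiener sheet. arXiv:1812.07479.

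\bibitem{BPP} Benhaddou, R., Pensky, M. and Picard, D. (2013). Anisotropic de-noising in functional deconvolution model with dimension-free convergence rates. {\it Electron. J. Stat.} {\bf 7}, 1686--1715. arXiv:1211.7114.

\bibitem{Bo} Bourgain, J. (1985). Estimations de certaines fonctions maximales. {\it C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 301}, 499--502.

\bibitem{CDKP} Cohen, A., DeVore, R., Kerkyacharian, G. and Picard, D. (2001). Maximal spaces with given rate of convergence for thresholding algorithms. {\it Appl. Comput. Harmon. Anal.} {\bf 11}, 167--191.

\bibitem{Do} Donoho, D.L. (1995). Nonlinear solution of linear inverse problems by wavelet-vaguelette decomposition. {\it Appl. Comput. Harmon. Anal.} {\bf 2}, 101--126.

\bibitem{DJ} Donoho, D.L. and Johnstone, I.M. (1994). Ideal spatial adaptation by wavelet shrinkage. {\it Biometrika} {\bf 81}, 425--455.

\bibitem{JKPR} Johnstone, I.M., Kerkyacharian, G., Picard, D. and Raimondo, M. (2004). Wavelet deconvolution in a periodic setting. {\it J. R. Stat. Soc. Ser. B} {\bf 66}, 547--573.

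\bibitem{KP} Kerkyacharian, G. and Picard, D. (2000). Thresholding algorithms, maxisets and well-concentrated bases. {\it Test} {\bf 9}, 283--344.

\bibitem{N} Neumann, M.H. (2000). Multivariate wavelet thresholding in anisotropic function spaces. {\it Statist. Sinica} {\bf 10}, 399--431.

\bibitem{NS} Neumann, M.H. and von Sachs, R. (1997). Wavelet thresholding in anisotropic function classes and application to adaptive estimation of evolutionary spectra. {\it Ann. Statist.} {\bf 25}, 38--76.

\bibitem{PS} Pensky, M. and Sapatinas, T. (2009). Functional deconvolution in a periodic setting: uniform case. {\it Ann. Statist.} {\bf 37}, 73--104.

\bibitem{W13} Wishart, J.R. (2013). Wavelet deconvolution in a periodic setting with long-range dependent errors. {\it J. Statist. Plann. Inference} {\bf 143}, 867--881. arXiv:1208.4441.

\bibitem{W19} Wishart, J.R. (2019). Smooth hyperbolic wavelet deconvolution with anisotropic structure. {\it Electron. J. Stat.} {\bf 13}, 1694--1716.

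\end{thebibliography}

\end{document}
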